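\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\SO{\mathrm{SO}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\def\D{\mathcal{D}}
\def\diff{\mathfrak{diff}}
\def\MCG{\mathcal{M}^\infty}
\def\defn#1{\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Infinite and periodic on most of a manifold]{Smooth group
actions can be infinite and periodic on most of a manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact connected manifold of dimension at least two, with
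a smooth volume, and let $p$ be a prime. We construct two
volume-preserving $C^\infty$ diffeomorphisms of $M$ that generate an
infinite $p$-group on an invariant Cantor set. This set is minimal, and
its complement has volume as small as we like. So Burnside's problem
has a negative answer for smooth Cantor sets, once they are not required
to lie in a line. On the $2$-sphere, the same construction answers a
question of Hurtado, Kocsard and Rodr\'iguez Hertz: no element of the
group has a hyperbolic fixed point, yet the group is neither solvable
nor conjugate to a group of rotations.
\end{abstract}

\maketitle

\section{Introduction}
\label{SecIntro}

\noindent
Malicet and Militon proved that a finitely generated periodic group of
smooth diffeomorphisms of a Cantor set is finite, provided that the
Cantor set lies in a line \cite[\S1.1]{MM}. In their work on Burnside's
problem for the sphere, Hurtado, Kocsard and Rodr\'iguez Hertz asked
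whether every group of area-preserving diffeomorphisms of $S^2$ without
hyperbolic fixed points is solvable or conjugate into $\SO(3)$
\cite[\S3]{HKRH}. One construction shows that the theorem fails in all
higher dimensions and that the answer to the question is no:

\begin{theorem}
\label{ThmMain}
Let $M$ be a compact connected manifold of dimension $m\geq2$, with a
smooth volume of total mass~$1$. Let $p$ be a prime and
$0<\varepsilon<1$. Then there are a $2$-generated group $\Gamma$ of
volume-preserving $C^\infty$ diffeomorphisms of~$M$, and a
$\Gamma$-invariant Cantor set $K\subseteq M$, such that:
\begin{enumerate}
\item\label{ItemVolume}
$\vol K>1-\varepsilon$, and $\Gamma$ acts minimally and ergodically
on~$K$;
\item\label{ItemPeriodic}
each $\gamma\in\Gamma$ has a power $\gamma^{p^k}$ that is the identity
on a neighborhood of~$K$;
\item\label{ItemKernel}
the elements of $\Gamma$ that fix $K$ pointwise form an abelian group;
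\item\label{ItemElliptic}
if $\gamma\in\Gamma$ fixes a point $y\in M$, then the eigenvalues of
$D_y\gamma$ are roots of unity.
\end{enumerate}
In particular, the group $G$ that $\Gamma$ induces on $K$ is an infinite
$2$-generated $p$-group. The generators of $\Gamma$ can be taken
arbitrarily $C^\infty$-close to the identity, with compact support in an
open ball.
\end{theorem}

\begin{corollary}
\label{CorElliptic}
For any area form on $S^2$, there is a $2$-generated elliptic group of
area-preserving $C^\infty$ diffeomorphisms that has no solvable subgroup
of finite index and is not conjugate, even topologically, to a subgroup
of $\SO(3)$.
\end{corollary}

\begin{corollary}
\label{CorCantor}
For $K$ as in Theorem~\ref{ThmMain}, the group $\diff_M(K)$ contains an
infinite finitely generated periodic group. If $m\geq3$, then so does
the smooth mapping class group $\MCG(M,K)$.
\end{corollary}

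Smooth always means $C^\infty$. The manifold $M$ may have boundary and
need not be orientable. A \defn{smooth volume} is a measure with smooth
positive density in every chart, and an \defn{open ball} is an open set
diffeomorphic to~$\R^m$. A group is \defn{periodic} if all its elements
have finite order, and a \defn{$p$-group} if these orders are powers
of~$p$. Following \cite{HKRH}, a group of diffeomorphisms is
\defn{elliptic} if none of its elements has a hyperbolic fixed point.
Among the diffeomorphisms of $M$ that preserve~$K$, the restrictions to
$K$ form the group $\diff_M(K)$, and the classes under isotopies that
preserve $K$ form the group $\MCG(M,K)$. See \cite{FN,HM} for background
on these two groups.

Burnside asked whether a finitely generated periodic group must be
finite. Schur showed that this is so for complex linear groups, and
Golod \cite{Golod} showed that it is false in general. The question for
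groups acting on compact connected manifolds is attributed to Ghys and
Farb \cite[\S1]{HKRH}. The answer is yes for $C^1$ actions with a finite
orbit, and for homeomorphisms of compact orientable surfaces other than
the sphere and torus \cite{GL}; see \cite{Seo} for nonorientable
surfaces. It is also yes for smooth area-preserving groups of bounded
exponent on~$S^2$ \cite{HKRH}.

A natural way to study an action is to restrict it to a minimal set, and
then Burnside's question can be asked about the restricted group. For
homeomorphisms of a Cantor set the answer is trivially no, because every
countable group acts faithfully on one. Smoothness changes this. R\"over
\cite{Rover} proved finiteness for Thompson's group~$V$, which acts
smoothly on the middle-thirds set, and Malicet and Militon extended this
to every Cantor set in a line, in regularity $C^{1+\mathrm{Lip}}$.
Theorem~\ref{ThmMain} shows that in higher dimensions finiteness fails
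even for an ergodic component of almost full volume. It does not settle
the question of Ghys and Farb, because $\Gamma$ is not periodic on the
rest of~$M$.

We obtain $\Gamma$ as a limit of actions of a free group, each of which
permutes finitely many open sets. To pass from one action to the next,
we fill most of each set with a long thin ring and turn the rings
through small angles, prescribed by an integer cocycle. Approximation by
small rotations goes back to Anosov and Katok \cite{AK}, and Clark and
Hurder \cite{CH} used nested rotations of disks to realize solenoids as
smooth minimal sets. The turning has to be damped near the boundaries of
the rings, so relations that hold on $K$ hold on $M$ only up to
commuting twists. Allcock \cite{Allcock} lifted Grigorchuk's group to
big mapping class groups with an abelian kernel of this kind.

The main difficulty is that a periodic group has no interesting integer
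cocycles on finite sets. So $G$ has to be built along with the action,
with each cocycle respecting only finitely many of its relations. Here
we adapt the deficiency counts by which Osin \cite{Osin} and
Schlage-Puchta \cite{SP} constructed periodic groups. They may pass to
arbitrary finite $p$-covers, while we may only use very long cyclic ones.
Section~\ref{SecCocycles} sets up the algebra and
Section~\ref{SecRings} the geometry. Section~\ref{SecChoosing} chooses
the cocycles. Section~\ref{SecMain} passes to the limit, proves the
results above, and notes what the method does not give.

\section{Cocycles and cyclic covers}
\label{SecCocycles}

\noindent
Throughout the paper, $F$ is the free group on two letters $a,b$. In
this section $X$ is a finite set on which $F$ acts transitively.

A \defn{cocycle} on $X$ is a function $c:F\times X\to\Z$ satisfying
\[
c(gh,x)=c(g,hx)+c(h,x).
\]
Since $F$ is free, the values $c(a,x)$ and $c(b,x)$ can be prescribed
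arbitrarily, and they determine~$c$. So the cocycles form a free abelian
group of rank $2|X|$.

Suppose $g\in F$, and that $x$ lies in a cycle of $g$ of length~$\ell$.
The \defn{period} of $c$ on this cycle is
\[
c(g^\ell,x)=\sum_{i=0}^{\ell-1}c(g,g^ix).
\]
It is linear in $c$ and independent of the choice of $x$ in the cycle.
We say that $c$ \defn{kills} $g$ if its period on every cycle of $g$ is
zero. We call $c$ \defn{primitive} if it has period $1$ on some cycle of
some element of~$F$.

\begin{lemma}
\label{LemPrimitive}
The cocycles whose periods all vanish form a group of rank at
most~$|X|$. For any other cocycle $c$, there are a primitive cocycle
$c'$ and an integer $d>0$ such that each period of $c$ is $d$ times the
corresponding period of~$c'$.
\end{lemma}

\begin{proof}
Fix $x_0\in X$, with stabilizer $H$. For each $x\in X$ choose $t_x\in F$
with $t_xx_0=x$. Given a cocycle~$c$, set $u(x)=c(t_x,x_0)$ and
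\[
c^\circ(g,x)=c(g,x)+u(x)-u(gx)=c\bigl(t_{gx}^{-1}\,g\,t_x,\,x_0\bigr).
\]
The middle expression shows that $c^\circ$ is a cocycle with the same
periods as~$c$. The map $h\mapsto c(h,x_0)$ is a homomorphism $H\to\Z$;
write its image as $d\Z$ with $d\geq0$. The last expression shows that
$c^\circ$ takes values in~$d\Z$.

If $d=0$ then $c(g,x)=u(gx)-u(x)$. Cocycles of this form have no nonzero
periods, and they form a group of rank at most~$|X|$. If $d>0$, then $d$
is a period of~$c$, and $c'=c^\circ/d$ is as required.
\end{proof}

Given a cocycle $c$ and an integer $q>1$, the \defn{cyclic cover}
$X\times_c\Z/q$ is the set $X\times\Z/q$ with the action
\[
g(x,j)=\bigl(gx,\;j+c(g,x)\bigr).
\]

\begin{lemma}
\label{LemCover}
Suppose $c$ has period $\pi$ on a cycle of $g$ of length~$\ell$. Then
every cycle of $g$ above it in $X\times_c\Z/q$ has length $\ell
q/\gcd(q,\pi)$. If $c$ is primitive, then $F$ acts transitively on
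$X\times_c\Z/q$.
\end{lemma}

\begin{proof}
For $x$ in the given cycle, $g^\ell$ acts on $\{x\}\times\Z/q$ by
adding~$\pi$. This gives the first claim. Taking $\pi=1$ shows that, for
primitive~$c$, some fiber lies in a single orbit. This gives the second.
\end{proof}

\section{Twisting along rings}
\label{SecRings}

\noindent
Here we realize cyclic covers by small perturbations of a smooth action.
Let $M$, $p$ and $\varepsilon$ be as in Theorem~\ref{ThmMain}. We measure
diameters in a fixed Riemannian metric. Let $\D$ be the group of
volume-preserving diffeomorphisms of~$M$, and fix a complete metric $d$
on $\D$ that induces the $C^\infty$ topology. Also fix positive numbers
$\delta_0,\delta_1,\dots$ with
\begin{equation}
\label{EqDeltas}
\sum_n\delta_n<\varepsilon/3.
\end{equation}

Write $Q=[0,1]^{m-1}$. A \defn{ring} is a smooth embedding
$e:\R/\Z\times Q\to\Int M$ that pulls the volume back to a constant
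multiple of Lebesgue measure. Its \defn{slices} are the sets
$e(\{\theta\}\times Q)$. We use the word ring for the image of $e$ as
well. The next lemma is the only place where the proof of
Theorem~\ref{ThmMain} needs $m\geq2$.

\begin{lemma}
\label{LemRing}
Let $U\subseteq\Int M$ be nonempty, connected and open, and let
$\delta>0$. Then some open ball in $U$ contains a ring of volume greater
than $(1-\delta)\vol U$, all of whose slices have diameter less
than~$\delta$.
\end{lemma}

\begin{proof}
By Vitali's covering theorem, $U$ contains finitely many disjoint closed
coordinate balls $B_i$, of diameter less than $\delta/4$ and total
volume greater than $(1-\delta)\vol U$. Enlarge them slightly, to
disjoint concentric open balls $B_i'\subseteq U$ that still have
diameter less than $\delta/4$.

Start with any embedding of $\R/\Z\times Q$ into an open ball in~$U$.
Call the circle over the center of $Q$ its core. Since $U$ is connected
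and $m\geq2$, its compactly supported diffeomorphisms act transitively
on tuples of distinct points of any given length. After applying one, we
may suppose that the core passes through the center of every~$B_i$.
After shrinking $Q$ toward its center, we may also suppose that all
slices have diameter less than $\delta/2$.

The image still contains a small ball about the center of each~$B_i$.
Expand these radially onto the $B_i$, by a diffeomorphism supported in
$\bigcup B_i'$. This moves every point by less than $\delta/4$. We
obtain an embedding $e_1$, into an open ball in~$U$, whose image
contains every $B_i$ and whose slices have diameter less than~$\delta$.

It remains to straighten the volume without changing the slices, which
we do by the Knothe--Rosenblatt formula. Write
$e_1^*\vol=f(\theta,z)\,d\theta\,dz$, with total mass~$v$. For $0\leq
j\leq m-1$, let $f_j(\theta,z_1,\dots,z_j)$ be the integral of $f$ over
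the remaining variables. Define $\Phi(\theta,z)=(\theta',z')$ by
\[
\theta'=\frac1v\int_0^\theta f_0(t)\,dt,
\qquad
z_j'=\frac{\int_0^{z_j}f_j(\theta,z_1,\dots,z_{j-1},t)\,dt}
{f_{j-1}(\theta,z_1,\dots,z_{j-1})}.
\]
This is a diffeomorphism of $\R/\Z\times Q$ that permutes the slices.
Its derivative is triangular, with determinant
$(f_0/v)\prod_{j\geq1}(f_j/f_{j-1})=f/v$. So $e=e_1\circ\Phi^{-1}$ is
the desired ring.
\end{proof}

A \defn{stage} consists of a number $n\geq0$ called its \defn{level}, a
finite transitive $F$-set~$X$, a homomorphism $\rho:F\to\D$, and
disjoint nonempty connected open sets $U_x\subseteq\Int M$ indexed by
$x\in X$. We require, for all $g\in F$ and $x\in X$, that
\begin{equation}
\label{EqStage}
\rho(g)U_x=U_{gx},
\quad\hbox{and that $\rho(g)$ is the identity on $U_x$ if $gx=x$.}
\end{equation}
In the \defn{initial stage} the level is~$0$, the set $X$ is a point,
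$\rho$ is trivial, and the one open set is $\Int M$.

Now suppose given a stage of level $n$ and a primitive cocycle $c$
on~$X$. We will build a stage of level $n+1$. Pick $x_0\in X$ and take a
ring $e$ in $U_{x_0}$ from Lemma~\ref{LemRing}. For $x=gx_0$, set
$e_x=\rho(g)\circ e$. By \eqref{EqStage} this is a ring in $U_x$ that
does not depend on the choice of~$g$, and $\rho(g)\circ e_x=e_{gx}$ for
all $g$ and~$x$. There are only finitely many~$x$. So, by taking $\delta$
small enough in the lemma, we can arrange that every $e_x$ has volume
greater than $(1-\delta_n)\vol U_x$ and slices of diameter less
than~$\delta_n$.

Choose a closed cube $C\subseteq\Int Q$ of measure greater than
$1-\delta_n$. Also choose a smooth function $\beta:Q\to[0,1]$ that
equals $1$ on $C$ and vanishes near~$\partial Q$. For any function
$u:X\to\R$, the \defn{twist} $T_u$ is defined by
\begin{equation}
\label{EqTwist}
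T_u\bigl(e_x(\theta,z)\bigr)=e_x\bigl(\theta+u(x)\beta(z),\,z\bigr)
\end{equation}
on the rings, and is the identity elsewhere. It lies in~$\D$, and
\begin{equation}
\label{EqTwistRules}
T_uT_v=T_{u+v},
\qquad
\rho(g)^{-1}\,T_u\,\rho(g)=T_{u\circ g}.
\end{equation}

Finally, let $q>1$ be a power of $p$. Set $X'=X\times_c\Z/q$ and
\begin{align}
\label{EqNewAction}
\rho'(g)&=\rho(g)\,T_{c(g,\cdot)/q},\\
\notag
U_{(x,j)}&=e_x\Bigl(\bigl(\tfrac jq,\tfrac{j+1-\delta_n}q\bigr)
\times\Int C\Bigr).
\end{align}

\begin{lemma}
\label{LemRefinement}
These data form a stage of level $n+1$. The sets $U_{(x,j)}$ have
disjoint closures, with $\overline{U}_{(x,j)}\subseteq U_x$, and their
total volume is at least $(1-\delta_n)^3$ times that of the~$U_x$. If
$q$ is large enough, then
\begin{equation}
\label{EqSmall}
\diam U_{(x,j)}<2\delta_n
\quad\hbox{and}\quad
d\bigl(\rho'(s),\rho(s)\bigr)<\delta_n
\end{equation}
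for all $(x,j)\in X'$ and $s\in\{a,b\}$.
\end{lemma}

\begin{proof}
The action on $X'$ is transitive by Lemma~\ref{LemCover}. By
\eqref{EqTwistRules} and the cocycle identity,
\[
\rho'(g)\rho'(h)
=\rho(gh)\,T_{c(g,h\,\cdot)/q}\,T_{c(h,\cdot)/q}
=\rho'(gh).
\]
For $z\in C$ we have
\[
\rho'(g)\bigl(e_x(\theta,z)\bigr)
=e_{gx}\bigl(\theta+c(g,x)/q,\,z\bigr).
\]
So $\rho'(g)$ sends $U_{(x,j)}$ to $U_{g(x,j)}$. If $g$ fixes $(x,j)$,
then $gx=x$ and $c(g,x)/q$ is an integer, so $\rho'(g)$ is the identity
on~$U_{(x,j)}$. This verifies \eqref{EqStage}.

The claims about closures are immediate. We lose a factor of at most
$1-\delta_n$ in volume three times: in passing to the rings, in passing
from $Q$ to~$C$, and in leaving gaps in the $\theta$ direction.

The rings, $\beta$ and $c$ were all chosen before~$q$. As $q\to\infty$,
the sets $U_{(x,j)}$ lie in uniformly small neighborhoods of slices, and
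$T_{c(s,\cdot)/q}$ tends to the identity in the $C^\infty$ topology.
This gives \eqref{EqSmall}.
\end{proof}

We call the new stage a \defn{refinement} of the old one, with cocycle
$c$ and degree~$q$, if \eqref{EqSmall} holds. Thus every primitive
cocycle gives refinements of arbitrarily large degree.

\section{Choosing the cocycles}
\label{SecChoosing}

\noindent
The goal of this section is an infinite sequence of refinements in which
each element of $F$ is killed by all but finitely many of the cocycles.
Killing an element costs one linear equation for each of its cycles.
That is affordable when the cycles are long. We cannot always make them
long, but we will see that a cycle which cannot be lengthened costs
nothing.

Enumerate $F$ as $g_1,g_2,\dots$, and write $V_k(X)$ for the group of
cocycles on $X$ that kill $g_1,\dots,g_k$. A \defn{$k$-refinement} is a
refinement whose cocycle lies in $V_k(X)$. A \defn{$k$-descendant} of a
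stage is the result of finitely many $k$-refinements, possibly none. We
call a stage \defn{$k$-rich} if the $F$-set $X'$ of each of its
$k$-descendants satisfies
\[
\rank V_k(X')\geq(1+2^{-k})\,|X'|.
\]
Every stage is $0$-rich, and $k$-descendants of $k$-rich stages are
$k$-rich. Also, every $k$-rich stage has a $k$-refinement. Indeed $\rank
V_k(X)>|X|$, so Lemma~\ref{LemPrimitive} provides a primitive cocycle
in~$V_k(X)$.

\begin{lemma}
\label{LemRich}
For $k\geq1$, every $(k-1)$-rich stage $S$ has a $(k-1)$-descendant that
is $k$-rich.
\end{lemma}

\begin{proof}
Set $L=2^{k+1}$. Call a cycle of $g_k$ \defn{short} if its length is
less than~$L$, and \defn{long} otherwise. For any stage, let $\sigma$ be
the proportion of points of its $F$-set that lie in short cycles. In a
cyclic cover all fibers have the same size and no cycle gets shorter. So
refinement never increases~$\sigma$. Let $\sigma_*$ be the infimum of
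$\sigma$ over the $(k-1)$-descendants of~$S$, and choose one of them,
$S_1$, with
\[
\sigma(S_1)<\sigma_*+1/L.
\]
We will show that $S_1$ is $k$-rich.

Let $S'$ be a $k$-descendant of $S_1$, with $F$-set~$X'$. It is also a
$(k-1)$-descendant of~$S$. Call a short cycle in $X'$ \defn{active} if
some member of $V_{k-1}(X')$ has nonzero period on it. Let $\alpha$ be
the proportion of points of $X'$ that lie in active cycles. We claim that
$\alpha<1/L$.

For this we may suppose $\alpha>0$. The periods on the active cycles are
finitely many nonzero linear functions on $V_{k-1}(X')$, so there is a
cocycle $c\in V_{k-1}(X')$ at which none of them vanishes. By
Lemma~\ref{LemPrimitive} we may take $c$ primitive. Refine $S'$
using~$c$, with a degree $q$ that is at least $L|\pi|$ for each of these
periods~$\pi$. The result $S''$ is a $(k-1)$-descendant of~$S$. Since
$q/\gcd(q,\pi)\geq L$, Lemma~\ref{LemCover} shows that every cycle above
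an active cycle is long. Therefore
\[
\sigma_*\leq\sigma(S'')\leq\sigma(S')-\alpha
\leq\sigma(S_1)-\alpha<\sigma_*+1/L-\alpha,
\]
which proves the claim.

A member of $V_{k-1}(X')$ kills $g_k$ as soon as its periods vanish on
the long cycles and on the active ones. There are at most $|X'|/L$ long
cycles, and fewer than $|X'|/L$ active ones. Since $S$ is $(k-1)$-rich,
\[
\rank V_k(X')\geq(1+2^{1-k})\,|X'|-2|X'|/L=(1+2^{-k})\,|X'|.
\qedhere
\]
\end{proof}

\begin{lemma}
\label{LemSequence}
There is an infinite sequence of stages, beginning with the initial
stage and each a refinement of the one before, such that every $g\in F$
is killed by all but finitely many of the cocycles used.
\end{lemma}

\begin{proof}
The initial stage is $0$-rich. Having reached a $(k-1)$-rich stage, make
one $(k-1)$-refinement, and then use Lemma~\ref{LemRich} to continue to
a $k$-rich stage. Doing this for $k=1,2,\dots$ produces an infinite
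sequence. Every refinement after the $k$th round is a $k$-refinement, so
its cocycle kills~$g_k$.
\end{proof}

\section{The main results}
\label{SecMain}

\noindent
Fix a sequence as in Lemma~\ref{LemSequence}. Write $X_n$ and $\rho_n$
for the $F$-set and homomorphism at level~$n$, and set
$W_n=\bigcup_{x\in X_n}U_x$. Write $c_n$, $q_n$ and $T^{(n)}_u$ for the
cocycle, degree and twists used in passing from level $n$ to level
$n+1$.

By \eqref{EqDeltas} and \eqref{EqSmall}, the sequences $\rho_n(a)$ and
$\rho_n(b)$ converge in~$\D$. Since $\D$ is a topological group,
$\rho(g)=\lim\rho_n(g)$ exists for every $g\in F$ and defines a
homomorphism $\rho:F\to\D$. We set
\[
\Gamma=\rho(F),
\qquad
K=\bigcap_nW_n=\bigcap_n\overline{W}_n.
\]

\begin{lemma}
\label{LemLimit}
$K$ is a $\Gamma$-invariant Cantor set of volume greater than
$1-\varepsilon$. The action of $F$ on $K$ is the inverse limit of its
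actions on the~$X_n$. It is minimal and ergodic.
\end{lemma}

\begin{proof}
A point of $\varprojlim X_n$ is a compatible sequence $(x_n)$. By
Lemma~\ref{LemRefinement}, the sets $\overline{U}_{x_n}$ are nested and
their diameters tend to zero, so they meet in a single point of~$K$.
This defines a homeomorphism $\varprojlim X_n\to K$. Every $q_n$ is at
least~$2$, so $K$ is a Cantor set. Also
\[
\vol K=\lim\vol W_n\geq\prod_n(1-\delta_n)^3>1-\varepsilon.
\]

If $y\in K$ corresponds to $(x_n)$, then $\rho_n(g)y\in U_{gx_n}$ for
all~$n$. So the limit $\rho(g)y$ is the point corresponding to $(gx_n)$.
This identifies the action. It is minimal because every $X_n$ is
transitive. For the same reason, an invariant probability measure on $K$
gives mass $1/|X_n|$ to $K\cap U_x$ for every $x\in X_n$. So there is
only one such measure. It must be the normalized volume, which is
therefore ergodic.
\end{proof}

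Call $T^{(n)}_u$ a \defn{full twist} if $u$ is integer-valued. By
\eqref{EqTwist}, a full twist is the identity on the parts of the rings
where $z\in C$. So its support is a compact subset of $W_n-W_{n+1}$, and
lies in the interiors of the rings. Hence full twists of different
levels have disjoint supports, and each is the identity near~$K$.
Together with \eqref{EqTwistRules}, this shows that all full twists
commute.

\begin{lemma}
\label{LemTwists}
Let $g\in F$.
\begin{enumerate}
\item\label{ItemPower}
There is a power $r$ of $p$ such that $g^r$ acts trivially on~$K$.
\item\label{ItemProduct}
If $g$ acts trivially on $K$, then $\rho(g)$ is a product of finitely
many full twists, of distinct levels.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N$ such that $c_n$ kills $g$ for all $n\geq N$.

\eqref{ItemPower} Every $q_n$ is a power of $p$. So, by
Lemma~\ref{LemCover}, the cycle lengths of $g$ on $X_N$ are powers
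of~$p$. Let $r$ be the largest. By the same lemma, passing from $X_n$ to
$X_{n+1}$ does not change cycle lengths when $n\geq N$. So $g^r$ acts
trivially on every~$X_n$, and hence on~$K$.

\eqref{ItemProduct} Now $g$ acts trivially on every $X_{n+1}$, which
means that the function $u_n=c_n(g,\cdot)/q_n$ is integer-valued. The
cycles of $g$ on $X_n$ are single points, so the values of
$c_n(g,\cdot)$ are its periods. Thus $u_n=0$ for $n\geq N$. Now
\eqref{EqNewAction} gives
\[
\rho(g)=\rho_N(g)=T^{(0)}_{u_0}\,T^{(1)}_{u_1}\cdots T^{(N-1)}_{u_{N-1}}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Lemma~\ref{LemLimit} gives \eqref{ItemVolume}. Full twists commute and
are the identity near~$K$, so Lemma~\ref{LemTwists} gives
\eqref{ItemPeriodic} and~\eqref{ItemKernel}. The induced group $G$ is a
$p$-group by~\eqref{ItemPeriodic}. It is infinite because its orbits are
dense in a Cantor set.

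For \eqref{ItemElliptic}, suppose $\gamma\in\Gamma$ fixes $y$. By
Lemma~\ref{LemTwists}, some power $\gamma^r$ with $r\geq1$ is a product
of finitely many twists with disjoint compact supports. Near $y$ it is
either the identity or, in the coordinates of a ring, a map
$(\theta,z)\mapsto(\theta+u\beta(z),z)$. In both cases
$(D_y\gamma)^r$ is unipotent. So the eigenvalues of $D_y\gamma$ are
$r$th roots of unity.

All the twists are supported in the ring of level~$0$, which is a
compact subset of an open ball. So the same holds for the elements
of~$\Gamma$. Finally, $\rho(a)$ and $\rho(b)$ are within $\sum\delta_n$
of the identity, and we may make this sum as small as we please.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorElliptic}]
Scale the area to be $1$ and apply Theorem~\ref{ThmMain} to~$S^2$. The
elements of $\Gamma$ are the identity on a nonempty open set. So they
preserve orientation, and hence the area form. For the same reason, no
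nontrivial one is topologically conjugate to a rotation. The group is
elliptic by~\eqref{ItemElliptic}. If it had a solvable subgroup of
finite index, then so would its quotient~$G$. That subgroup of $G$ would
be finitely generated, solvable and periodic, hence finite. This is
impossible because $G$ is infinite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorCantor}]
The first claim holds because $G\subseteq\diff_M(K)$. For the second,
consider the image of $\Gamma$ in $\MCG(M,K)$. An isotopy that preserves
the totally disconnected set $K$ is constant on it. So this image maps
onto $G$ and is infinite. By Lemma~\ref{LemTwists}, it is enough to show
that each full twist has trivial square in $\MCG(M,K)$ when $m\geq3$. By
\eqref{EqTwistRules} we need only consider $T^{(n)}_u$ where $u$ is the
indicator function of one point $x\in X_n$.

The ring $e_x$ lies in an open ball $B\subseteq U_x$. Each $U_{(x,j)}$
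is an open ball, so it contains a smooth closed ball $D_j$ that
contains the compact set $K\cap U_{(x,j)}$. Their union $D$ contains
$K\cap B$. Restricting $T^{(n)}_{tu}$ to $D$, for $0\leq t\leq1$, gives
a loop in the space $E$ of embeddings $D\to B$. Letting $t$ run up to
$2$ traverses this loop twice.

The space $E$ is homotopy equivalent to the product of
$\GL_m(\R)^{q_n}$ with the space of ordered $q_n$-tuples of distinct
points of~$\R^m$. Since $m\geq3$, each component of $E$ has fundamental
group $(\Z/2)^{q_n}$. So the doubled loop is nullhomotopic. Restriction
to $D$ is a fibration from the compactly supported diffeomorphisms of
$B$ to~$E$ \cite{Palais}. Lifting the nullhomotopy gives an isotopy from
$T^{(n)}_{2u}$ to the identity, which is supported in $B$ and fixes $D$
pointwise. In particular it fixes~$K$.
\end{proof}

The construction has two limitations. First, $G$ is infinite, finitely
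generated and residually finite, so it has unbounded exponent by
Zelmanov's solution of the restricted Burnside problem
\cite{Zelmanov1,Zelmanov2}. We do not know whether
Theorem~\ref{ThmMain} has an analogue with bounded exponent. Second, the
volume we discard is really needed, because the damping of the twists
creates elements of infinite order:

\begin{example}
Let $e$ and $\beta$ be the ring and cutoff function of level~$0$. The
cocycle $c_0$ is just a surjective homomorphism $F\to\Z$. Choose $z\in
Q$ with $\beta(z)$ irrational. The circle $e(\R/\Z\times\{z\})$ misses
$W_1$, so the later twists do not affect it. Therefore $\rho(g)$ rotates
this circle by $c_0(g)\beta(z)/q_0$, which is irrational whenever
$c_0(g)\neq0$. So at least one generator of $\Gamma$ has infinite order
on~$M$, although it has finite order near~$K$.
\end{example}

This gap between $K$ and $M$ would close in the real-analytic category,
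where a diffeomorphism that is the identity on a set of positive volume
is the identity everywhere. A real-analytic version of
Theorem~\ref{ThmMain} would therefore answer the question of Ghys and
Farb in the negative. Our use of cutoff functions gives no approach to
that case.

\end{document}
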